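# Hand out every item twice: a simple proof of the greedy 2-approximation for submodular bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann, Lehmann and Nisan proved that if items are given, in any order, to the bidder with the highest marginal value, then submodular bidders obtain at least half of the optimal welfare. We prove this by letting an imaginary auction hand out every item twice, and observing that its welfare grows at most twice as fast as the real welfare. The proof has one estimate, uses no lemma, and never refers to an item before that item is allocated. It also gives a tight ratio 2a under a one-sided bound on complementarities. In that setting the key inequalities of both standard proofs are false.

## 1. The theorem

There are m items and n bidders. Bidder i has a *valuation* $v_i$, a function on sets of items with $v_i(\emptyset)=0$ and $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. Write

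$$v(x\mid S)=v(S\cup\{x\})-v(S).$$

A valuation is *submodular* if $v(x\mid T)\le v(x\mid S)$ whenever $S\subseteq T$ and $x\notin T$.

The *welfare* of bundles $S_1,\dots,S_n$ is $\sum_i v_i(S_i)$. Fix a partition $O_1,\dots,O_n$ of the items with maximum welfare, and call that welfare OPT.

The *greedy algorithm* starts with empty bundles $S_i$ and takes the items one at a time. It adds the current item $x$ to a bundle $S_j$ for which $v_j(x\mid S_j)$ is largest. This takes $O(nm)$ evaluations of the valuations. Let ALG be the final welfare.

**Theorem 1** (Lehmann, Lehmann and Nisan [1, §5.3]). *If all valuations are submodular, then* $\mathrm{OPT}\le 2\,\mathrm{ALG}$. *This holds for every order of the items, even one chosen adaptively, and for every way of breaking ties.*

## 2. The proof

Give each bidder a shadow bundle $T_i$, initially empty. Whenever greedy allocates an item, add that item to the shadow bundle of its greedy owner and to the shadow bundle of its optimal owner. Thus $S_i\subseteq T_i$ after every step.

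Suppose the next item $x$ raises the real welfare by $p\ge0$. By submodularity and the greedy rule, every bidder $i$ has

$$v_i(x\mid T_i)\ \le\ v_i(x\mid S_i)\ \le\ p. \tag{1}$$

At most two shadow bundles receive $x$, so the shadow welfare rises by at most $2p$.

Both welfares start at 0, so the shadow welfare ends at no more than $2\,\mathrm{ALG}$. It also ends at no less than OPT, because by then $T_i\supseteq O_i$ for all $i$. ∎

This is the whole proof. The rest of the paper compares it with earlier proofs and records what else it gives.

## 3. Previous proofs, and what is new

The factor 2 for greedy maximization of a monotone submodular function over a matroid goes back to Fisher, Nemhauser and Wolsey [2]. It is tight for the algorithm above [1], and no polynomial-time online algorithm achieves a better constant unless NP = RP [3].

The short proofs of Theorem 1 that I know are of two kinds. To describe them, number the items $1,\dots,m$ in the order processed. Let $p_x$ be greedy's gain on item $x$, and let $G_i$ be the final greedy bundles.

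**The charging proof.** This is the textbook argument in the style of [2], and I regard it as the simplest previous proof. It reads

$$
\mathrm{OPT}\le\sum_i v_i(G_i\cup O_i)
\le \sum_i v_i(G_i)+\sum_i\sum_{x\in O_i\setminus G_i}v_i(x\mid G_i)
\le \mathrm{ALG}+\sum_x p_x=2\,\mathrm{ALG}.
$$

The second inequality is a lemma on submodular functions, proved by telescoping. The third returns from the final allocation to the moment when $x$ was allocated, to show that

$$v_i(x\mid G_i)\le p_x \qquad (x\in O_i\setminus G_i). \tag{C}$$

**The hybrid proof.** Let $h_x$ be the welfare obtained by following greedy on items $1,\dots,x$ and the optimum on the remaining items. One removes $x$ from its optimal owner, bounds that owner's loss, and gives $x$ to its greedy owner. This yields

$$h_{x-1}-h_x\le p_x, \tag{H}$$

and summing gives $\mathrm{OPT}-\mathrm{ALG}\le\mathrm{ALG}$. The original proof in [1] is a version of this argument, arranged as an induction over residual auctions with modified valuations. Streamlined versions are given by Buchbinder, Feldman, Filmus and Garg [4, §3.1] and by Kleinberg, Ryu and Tardos [5, Proposition 5].

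**What is new.** The contribution is the proof in Section 2. It is simpler than these arguments in three respects.

1. **One estimate accounts for the whole factor 2.** Both earlier proofs bound a gap between greedy and the optimum by ALG, and then add ALG back. Here both copies of an item obey the same inequality (1). The factor 2 is just the number of copies.

2. **There is one pass, and items are only added.** The proof needs no telescoping lemma, second pass, exchange of items or residual instance. It does not even need to record the gains $p_x$, since each is used once, when it occurs.

3. **Nothing depends on later items.** The bundle $G_i$ in (C) contains future greedy items, and the allocations in (H) contain future optimal items. Inequality (1) involves only the current item and the current bundles. Theorem 1 thereby becomes a loop invariant: shadow welfare is at most twice real welfare.

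The earlier proofs are already short, and the gain is in structure rather than symbol count. A fully compressed charging proof, given in Section 5, is about as long as ours, but it still needs the final allocation and a second pass. The third difference also has a mathematical consequence: it gives Theorem 2 below, for which (C) and (H) fail.

**Credit for ingredients.** Comparing with the union of the greedy and optimal solutions is classical [2]. Chakrabarti and Kale [6, §3] telescope in arrival order over the elements ever held by a streaming algorithm, and then add the optimum in a second phase. Udwani [7] splits a set into interleaved pieces to analyse functions that are submodular only along one order. The step taken here is to build the entire union in arrival order and treat its two parts alike. I have not seen this proof in the literature, though an argument this short may be known informally.

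## 4. A tight theorem from the same proof

Let $a\ge1$. Suppose only that items allocated *earlier* can raise the marginal value of an item by at most a factor $a$:

$$v_i(x\mid T)\le a\,v_i(x\mid S)\qquad\text{for all } i,\ x \text{ and } S\subseteq T\subseteq\{1,\dots,x-1\}. \tag{2}$$

For $a=1$ this says that the processing order is a submodular order in the sense of Udwani [7]. In that case the ratio 2 is known, even under a weaker condition [8]. For $a>1$ the following result is, to my knowledge, new.

**Theorem 2.** *If the valuations satisfy* (2) *and greedy processes the items in the order* $1,\dots,m$, *then* $\mathrm{OPT}\le 2a\,\mathrm{ALG}$.

*For every* $a\ge1$, *equality holds for a run with two bidders and four items. For* $a>1$, *that run violates both* (C) *and* (H), *even if their right-hand sides are multiplied by an arbitrary constant.*

**Proof.** In Section 2, when $x$ is processed, we have $S_i\subseteq T_i\subseteq\{1,\dots,x-1\}$. So (1) becomes

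$$v_i(x\mid T_i)\le a\,v_i(x\mid S_i)\le ap.$$

The shadow welfare rises by at most $2ap$, and the bound follows.

*The example.* Take items $1,2,3,4$ and bidders $A,B$. Let $[\,\cdot\,]$ be 1 if the enclosed statement is true and 0 otherwise, and put

$$v_A(T)=a^{[1\in T]}\,[\,3\in T\text{ or }4\in T\,],\qquad v_B(T)=a^{[2\in T]}\,[\,3\in T\,].$$

Both functions are monotone and vanish on $\emptyset$. To check (2), let $S\subseteq T\subseteq\{1,\dots,x-1\}$.

- For $x=1,2$, all the marginal values are 0.
- For $x=3$, all the marginal values lie in $\{1,a\}$.
- For $x=4$, the marginal values of $B$ are 0. If $3\in T$, then $v_A(4\mid T)=0$. Otherwise $3\notin S$ as well, and both $v_A(4\mid T)$ and $v_A(4\mid S)$ lie in $\{1,a\}$.

Greedy may give item 1 to $B$ and items 2, 3, 4 to $A$. Along this run the two bidders tie at every step, with gains $0,0,1,0$, so $\mathrm{ALG}=1$. The partition $O_A=\{1,4\}$, $O_B=\{2,3\}$ has welfare $2a$. It is optimal because neither valuation exceeds $a$.

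*Failure of* (C) *and* (H). Here $p_1=0$, whereas

$$v_A(1\mid G_A)=v_A(1\mid\{2,3,4\})=a-1,\qquad h_0-h_1=2a-(1+a)=a-1.$$

Both quantities are positive when $a>1$. ∎

The ties are inessential. Add $\varepsilon\,|T\cap\{2,3,4\}|$ to $v_A$ and $\varepsilon\,[1\in T]$ to $v_B$, where $\varepsilon>0$. This preserves (2) and forces the same run. The ratio is then at least $2a/(1+4\varepsilon)$.

## 5. Bounded complementarity

The paper [1, §7] also states, without proof, an extension of Theorem 1 to *a-submodular* valuations. These satisfy $v(x\mid T)\le a\,v(x\mid S)$ for all $S\subseteq T$ and $x\notin T$, with no restriction to earlier items. Lehmann [9, §12] later proved a stronger version, against the fractional optimum. I include a proof of the original extension for completeness. It is the charging proof in compressed form, and I claim no novelty for it.

**Proposition 3.** *If all valuations are a-submodular, then* $\mathrm{OPT}\le(1+a)\,\mathrm{ALG}$.

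**Proof.** Start the shadow bundles at the final greedy bundles, $T_i=G_i$, so that the shadow welfare starts at ALG. Now replay the run. At each item $x$, add $x$ to $T_k$, where $k$ is its optimal owner.

If $x$ is already in $T_k$, nothing changes. Otherwise, since $S_k\subseteq G_k\subseteq T_k$, the shadow welfare rises by

$$v_k(x\mid T_k)\le a\,v_k(x\mid S_k)\le a\,p_x.$$

It therefore ends at no more than $\mathrm{ALG}+a\sum_x p_x=(1+a)\,\mathrm{ALG}$. It ends at no less than OPT, because then $T_i\supseteq O_i$ for all $i$. ∎

For $a>1$, Theorem 2 shows that the hypothesis on later items cannot be dropped from Proposition 3. Without it, the exact worst-case ratio is $2a$. At $a=1$ the ratios $2a$ and $1+a$ coincide, so for Theorem 1 nothing is lost by ignoring later items.
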